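\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Pearly trajectories for exact Lagrangian immersions without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
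We construct a pearl complex over $\Z_2$ for every exact Lagrangian immersion with transverse double points, and prove that it is homotopy equivalent to the Hamiltonian Floer complex. Alston and Bao treated graded immersions whose double points of positive action have index at least $\max\{3,\frac{n+2}{2}\}$. We need no grading and no index condition. The complex is a differential bimodule over Chekanov--Eliashberg algebras, and its differential counts unperturbed holomorphic strips and gradient lines. We include trajectories with two strips, and we match the gradient directions on the two branches of each double point. An example shows that neither can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Floer cohomology of immersed Lagrangians goes back to Akaho \cite{Ak}, who excluded discs topologically, and to Akaho and Joyce \cite{AJ}, who treated the general case with Kuranishi structures. For exact immersions there is a more elementary theory based on Hamiltonian perturbation. It was constructed by Alston and Bao \cite{AB1} under an index condition, and by Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG} for immersions with an augmentation. For computations one prefers a pearl complex in the sense of Oh \cite{Oh} and Biran--Cornea \cite{BC}, which counts unperturbed curves and gradient lines. Alston and Bao \cite{AB2} constructed one and identified its cohomology with the Hamiltonian theory, under an index condition that becomes more restrictive as the dimension grows. That condition excludes certain constant polygons at the double points, which no choice of almost complex structure makes regular.

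This paper removes the index condition and the grading. Other Morse-type models perturb the constant polygons, either by virtual techniques (Gao \cite{Gao}; see \cite{JKL} for a comparison with \cite{CDGG}) or by means of a stabilizing divisor (Palmer--Woodward \cite{PW}). The closest precedent for our complex is the two-copy complex of Ekholm, Etnyre and Sabloff \cite{EESa}, with its bimodule version due to Legout \cite{Le}. In \cite{EESa} part of the differential is described by discs and gradient lines on one copy, but discs with two positive punctures are counted after a second copy has been pushed off the first. Zhang \cite{Zh} states a chain-level comparison of the count in \cite{AB2} with a Hamiltonian count, in a setting where neither need square to zero. That comparison involves neither augmentations nor trajectories with two strips, and we do not use it.

\subsection*{Setup}
Let $(M^{2n},\omega=d\sigma)$ be a compact exact symplectic manifold with convex boundary, as in \cite[(7a)]{Se}. All almost complex structures are compatible with $\omega$ and equal a fixed convex one on a collar of $\partial M$. All Hamiltonians vanish on this collar, so our curves do not enter it. Coefficients are in $\Z_2$ throughout.

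Let $\iota:L\to M$ be a Lagrangian immersion of a closed manifold, disjoint from the collar, with $\iota^*\sigma=dh$. Its only multiple points are assumed to be transverse double points. Put
\[
R=\{(p,q)\in L\times L\mid p\ne q,\ \iota(p)=\iota(q)\},\qquad \cA(p,q)=h(q)-h(p),
\]
and split $R=R^+\sqcup R^0\sqcup R^-$ by the sign of the action $\cA$. For $\alpha=(p,q)$ write $\bar\alpha=(q,p)$. If $\iota$ is graded, we use the index of \cite{AB2}, for which $\ind\alpha+\ind\bar\alpha=n$. The \emph{weak positivity} of \cite{AB1} says that $\ind\ge3$ on $R^+$. The \emph{strong positivity} of \cite{AB2} says that $\ind\ge\max\{3,\frac{n+2}2\}$ on $R^+$.

Around the double points fix disjoint closed Darboux balls $B\subset\C^n$ in which the two branches are $\R^n$ and $i\R^n$. For $(p,q)\in R^+$ we take $\R^n$ to be the branch through $p$. Let $\cJ$ be the space of smooth paths $J=(J_t)_{t\in[0,1]}$ of almost complex structures that equal $i$ on these balls.

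\begin{defn}\label{matched}
A Morse--Smale pair $(f,g)$ on $L$ is \emph{matched} if the following hold.
\begin{enumerate}
\item For each $\alpha=(p,q)\in R^+$ there is $v=v_\alpha\in\R^n\setminus\{0\}$ such that, in the chart above,
\[
-\nabla f\equiv v\ \text{ near }p,\qquad -\nabla f\equiv -iv\ \text{ near }q.
\]
\item No preimage of a double point lies on a stable or unstable manifold of positive codimension. If $n\ge2$, no flow line contains two such preimages.
\end{enumerate}
\end{defn}

Matched pairs always exist. Take $f$ linear and $g$ Euclidean near the preimages of the double points, and make a generic choice elsewhere.

\subsection*{Main results}
For $k=0,1$ let $A_k$ be the Chekanov--Eliashberg algebra \cite{Ch,EES}: the free unital algebra on $R^+$, with the differential that counts rigid $J_k$-holomorphic discs. Put
\[
P(\iota)=A_0\otimes\Z_2\langle\Crit f\sqcup R\rangle\otimes A_1.
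\]
Its differential $\partial$ counts rigid pearly trajectories of five types, defined in Section~\ref{moduli}. Four are the types counted in \cite{AB2}. The fifth consists of two strips joined by a finite gradient line; it is described in \cite{AB2}, but cannot contribute under strong positivity. The strips may have further corners in $R^+$, which are recorded as coefficients in $A_0$ and $A_1$. Let $F_H(\iota)$ be the corresponding bimodule generated by the chords of a Hamiltonian $H$; see Section~\ref{ham}.

\begin{thm}\label{main}
Let $\iota$ be any exact Lagrangian immersion with transverse double points, and let $(f,g)$ be matched. For $J$ in a Baire subset of $\cJ$:
\begin{enumerate}
\item there are finitely many rigid pearly trajectories, and $\partial^2=0$;
\item for every regular Floer datum $(H,J')$, the differential bimodules $P(\iota)$ and $F_H(\iota)$ are homotopy equivalent.
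\end{enumerate}
If $\iota$ is graded, so are the bimodules and the equivalence.
\end{thm}

An augmentation is a unital algebra map $\varepsilon_k:A_k\to\Z_2$ that vanishes on the image of the differential. Given two of them, let $CF^*(\iota;\varepsilon_0,\varepsilon_1)$ be the dual of $\Z_2\otimes_{A_0}P(\iota)\otimes_{A_1}\Z_2$. It has basis $\Crit f\sqcup R$. Denote its cohomology by $HF^*(\iota;\varepsilon_0,\varepsilon_1)$, and define $HF^*_H$ from $F_H(\iota)$ in the same way.

\begin{cor}\label{coraug}
For all augmentations, $HF^*(\iota;\varepsilon_0,\varepsilon_1)\cong HF^*_H(\iota;\varepsilon_0,\varepsilon_1)$. In particular this group depends only on $\iota,J_0,J_1,\varepsilon_0,\varepsilon_1$, and it vanishes if $\iota(L)$ is Hamiltonian displaceable.

If $\iota$ is graded and no element of $R^+$ has index $2$, one may take $\varepsilon_k=0$ on $R^+$. For this choice, the group is the Hamiltonian invariant of \cite{AB1} whenever weak positivity holds. Under strong positivity the complex is that of \cite{AB2}.
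\end{cor}

The double point estimate of \cite{AB2} extends accordingly. For displaceable immersions with an augmentation, this estimate is already due to Ekholm, Etnyre and Sullivan \cite{EESo}; see also \cite{EESa}.

\begin{cor}\label{corrank}
For all augmentations, $|R|\ge\rank H^*(L;\Z_2)-\rank HF^*(\iota;\varepsilon_0,\varepsilon_1)$.
\end{cor}

\subsection*{Guide to the rest of the paper}
Section~\ref{moduli} defines the moduli spaces. Only two kinds of configuration fail to be regular, and we call them ghosts. We also prove a transversality statement for the leading coefficients of curves at a double point.

In Section~\ref{pearl} we first perturb the single strip of a trajectory on which the action crosses a fixed small positive level. This gives a differential by standard arguments. We then show that the perturbation does not change the count. If rigid trajectories converged to a configuration containing a ghost, Stokes' theorem would give a linear relation between $v$ and the leading coefficients of the adjacent curves. The matching condition makes the relation nontrivial, and transversality excludes it. The principle that a ghost imposes a relation on its neighbours is familiar from Gromov--Witten theory; see \cite{DW,ES}.

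Section~\ref{ham} compares the pearl complex with the Hamiltonian one by a map of PSS type \cite{PSS}. Section~\ref{example} shows that the count can be wrong if the fifth type or the matching condition is dropped.

\section{Moduli spaces}\label{moduli}

All curves come with a continuous lift $\ell$ of their boundary to $L$, defined away from finitely many corners. Traverse the boundary counterclockwise. At an \emph{outgoing} corner of type $(p,q)$ the lift jumps from $p$ to $q$, and at an \emph{incoming} one it jumps from $q$ to $p$.

A \emph{$J_k$-disc} is a nonconstant $J_k$-holomorphic disc with one incoming corner $\alpha\in R^+$ and outgoing corners $\alpha_1,\dots,\alpha_m\in R^+$, $m\ge0$, in counterclockwise order. Discs are taken modulo automorphisms. Each rigid disc contributes the word $\alpha_1\cdots\alpha_m$ to the differential of $\alpha$ in $A_k$.

A \emph{strip} is a finite energy solution $u:Z=\R\times[0,1]\to M$ of
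\begin{equation}\label{CR}
\partial_su+J_t(u)\,\partial_tu=0,
\end{equation}
with finitely many outgoing corners $z_j\in\partial Z$ of types $\alpha_j\in R^+$. Constant strips without corners are excluded. We write $z=s+it$. As $s\to\pm\infty$, the pair $(\ell(s,0),\ell(s,1))$ converges either to some $\gamma_\pm\in R$ or to a point $(y,y)$. In the second case the end is \emph{smooth}, and we write $\gamma_\pm=\emptyset$, $\ev_\pm(u)=y$ and $\cA(\emptyset)=0$.

Let $\varphi^T$ be the flow of $-\nabla f$. A \emph{pearly trajectory} is one of the following, with flow lines and strips taken modulo translation:
\begin{itemize}
\item[(a)] a nonconstant flow line between two critical points;
\item[(b)] a strip from $\emptyset$ to $\gamma_+\in R$ with $\ev_-(u)\in W^u(x)$, going from $x$ to $\gamma_+$;
\item[(c)] a strip from $\gamma_-\in R$ to $\emptyset$ with $\ev_+(u)\in W^s(x)$, going from $\gamma_-$ to $x$;
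\item[(d)] a nonconstant strip from $\gamma_-\in R$ to $\gamma_+\in R$;
\item[(e)] a triple $(u_-,T,u_+)$, where $u_-$ goes from $\gamma_-\in R$ to $\emptyset$, $u_+$ goes from $\emptyset$ to $\gamma_+\in R$, $T>0$, and $\varphi^T(\ev_+u_-)=\ev_-u_+$.
\end{itemize}
The strips in (b), (c) and (e) may be constant. A trajectory ending at the generator $y$ has \emph{weight} $\mathbf a\,y\,\mathbf b$. Here $\mathbf a\in A_0$ lists the bottom corners from left to right, and $\mathbf b\in A_1$ lists the top corners from right to left.

\subsection*{Energy}
A disc has area $\cA(\alpha)-\sum\cA(\alpha_j)>0$. For a strip define
\begin{equation}\label{profile}
\fa_u(s)=\cA(\gamma_-)-\int_{\Re z\le s}u^*\omega-\sum_{\Re z_j\le s}\cA(\alpha_j).
\end{equation}
This function is nonincreasing, and by Stokes' theorem it tends to $\cA(\gamma_+)$. Hence only finitely many words occur. Moreover, a strip with $\gamma_+=\emptyset$ starts in $R^+$, and a strip with $\gamma_-=\emptyset$ ends in $R^-$.

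A holomorphic disc or strip contained in one of the balls is constant, because the radial primitive of $\omega$ vanishes on both branches. A constant strip sits at a double point with $\alpha=(p,q)\in R^+$. All its corners have type $\alpha$, so there is at most one on each side. This leaves three possibilities:
\begin{itemize}
\item a \emph{triangle} from $\alpha$ to $\emptyset$, with a top corner and $\ev_+=p$, or with a bottom corner and $\ev_+=q$;
\item a \emph{triangle} from $\emptyset$ to $\bar\alpha$, with a bottom corner and $\ev_-=p$, or with a top corner and $\ev_-=q$;
\item a \emph{quadrilateral} from $\alpha$ to $\bar\alpha$, with one corner on each side.
\end{itemize}

\subsection*{Index}
We write $d$ for the virtual dimension of a disc, strip or trajectory modulo automorphisms, and call it \emph{rigid} if $d=0$. In the graded case, give a critical point its Morse index, a generator $\gamma\in R$ the degree $\ind\gamma$, and a letter $\alpha\in A_k$ the degree $\ind\alpha-1$. By the index formulas in \cite[Section 2]{AB2}, $d+1$ is the degree of the starting generator minus the degree of the weight.

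These formulas apply to constant strips in the ungraded case as well, since a ball can be graded. They give $d=0$ for a triangle and $d=1-n$ for a quadrilateral. Triangles are regular: with the corner fixed, the linearized operator has index zero, and it is injective because an element of its kernel has zero area.

A \emph{generalized trajectory} is defined by also allowing quadrilaterals in (d) and $T=0$ in (e). Those with $T=0$ keep the virtual dimension $d$ of type (e), so their stratum has expected dimension $d-1$. A \emph{ghost} is a quadrilateral, or a pair of triangles joined with $T=0$. Every ghost goes from some $\alpha\in R^+$ to $\bar\alpha$ and has $d=1-n$.

\subsection*{Compactness and gluing}
We use two standard facts, also in the presence of Hamiltonian terms and domain-dependent data. For corners see \cite{IS,AB1,EES} and \cite[Section 4]{CDGG}. For smooth ends, which are Morse--Bott ends, see \cite{Fr,Sch}.
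\begin{itemize}
\item[(C)] For $C^\infty$-convergent data, a sequence of curves with fixed ends and corner types has a subsequence that converges to a stable broken curve. No area is lost, and the index is additive.
\item[(G)] Suppose that a configuration has one node, that its components are regular, and that its matching conditions are transverse. The node may be a double point, a Hamiltonian chord, a point of $L$ where two smooth ends meet, or a critical point where a flow line breaks. Then the configuration has a neighbourhood $S\times[0,1)$ in the compactified moduli space, where $S$ is a neighbourhood in its stratum.
\end{itemize}

There are no spheres. In a tree of bubbles, induction from the leaves shows that each component has outgoing corners in $R^+$ only, and that its incoming node is in $R^+$. Indeed, the action of that node is the area of the component plus the actions of its outgoing corners, and stability makes this sum positive. A constant component could have only one outgoing corner, so it would be unstable. Thus all bubbles are discs in the above sense.

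It follows that a limit of trajectories of virtual dimension $d$ is a chain of generalized trajectories, with trees of $J_0$-discs and $J_1$-discs attached at corners. Two strips that meet at a smooth end count as one piece of type (e). If the pieces, including the discs, have virtual dimensions $d_j$, then
\begin{equation}\label{add}
d+1=\sum_j(d_j+1).
\end{equation}

\subsection*{Transversality}
Consider a corner or a non-smooth end of a curve $u$, and choose a coordinate $\zeta$ in the upper half-plane centred there. At the ends of a strip we take $\zeta=e^{\pi z}$ and $\zeta=-e^{-\pi z}$. Let $\theta\in\{1,i\}$ be such that the side $\zeta>0$ maps to $\theta\R^n$. Schwarz reflection gives $u=\theta\sum_{k\ge0}a_k\zeta^{k+1/2}$ with $a_k\in\R^n$. The \emph{leading coefficient} is
\begin{equation}\label{w}
w(u)=a_0=\frac1\pi\Im\int_{|\zeta|=\varrho}u\,\theta^{-1}\zeta^{-3/2}\,d\zeta ,
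\end{equation}
for any small $\varrho$. A change of coordinate multiplies it by a positive number.

\begin{lemma}\label{universal}
Consider tuples of parametrized curves consisting of at most one $J_0$-disc, at most one $J_1$-disc, and at most two nonconstant strips with different left ends. Record $w$ at the incoming corner of each disc, and $w$ or $\ev$ at one chosen end of each strip. The universal moduli space over $\cJ$ is cut out transversely, and the recorded quantities define a submersion on it.
\end{lemma}

\begin{proof}
As usual we work in Banach spaces of $C^\epsilon$ perturbations of $J$. Fixing $w$ or $\ev$ amounts to increasing an exponential weight. It therefore suffices to show that the universal linearization with these weights is onto. Let $\xi$ annihilate its image. On each curve $u$, regard $\xi$ as a $(1,0)$-form with values in the dual of $u^*TM$, paired with $(0,1)$-forms by $\Im\int\xi\wedge\cdot\,$. It solves the adjoint equation, it is real on $TL$ along the boundary, and it grows at most like a power of $|\zeta|^{-1}$ at each puncture.

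Let $u$ be one of the strips, and let $u'$ be the other if there is one. Consider the interior points at which $\partial_su\ne0$ and $u(s,t)$ lies neither in $u(\R\setminus\{s\},t)$, nor in $u'(\R,t)$, nor among the limits of the strips. They form an open dense set by the argument of \cite[Lemma 4.2, Theorem 4.3]{FHS}, since otherwise $u$ would be a nontrivial translate of itself or a translate of $u'$. Some of these points map outside the balls. Varying $J_t$ there for $0<t<1$, and using unique continuation, gives $\xi=0$ on the strips.

Since $J_0$ and $J_1$ vary independently, it remains to treat one disc $u:D\to M$. Write $J$ for its almost complex structure, and $B$ for the ball containing its incoming corner $\alpha=(p,q)$. As in \cite{EES}, we exploit the uniqueness of this corner.

\emph{Step 1.} The functional $Y\mapsto\Im\int\xi\wedge(Y(u)\circ du\circ j)$ vanishes on all $J$-antilinear endomorphisms $Y$ that vanish on the balls, whether or not they are compatible variations. To see this, write it as an integral over the image of $u$ by the area formula. At almost every point $y$ of the image, all sheets have the same complex tangent line, spanned by a vector $e(y)$. The integrand therefore has the form $\langle b(y),Y(y)e(y)\rangle$ for a covector $b(y)$. Compatible variations realize every value of $Y(y)e(y)$ \cite[Lemma 3.2.2]{MS}. Hence $b=0$ almost everywhere outside the balls.

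\emph{Step 2.} On $B$ put $Q=\sum z_k^2$. It is positive on $\R^n\setminus\{0\}$ and negative on $i\R^n\setminus\{0\}$. Let $\lambda$ be a coordinate function, let $e\in\R^n$, and let $G$ be a real polynomial divisible by $\tau^N$, with $N$ large. Choose a vector field $X$, supported near $B$, that equals $iG(Q)\lambda e$ on $B$. The Lie derivative $\mathcal L_XJ$ vanishes on $B$, and
\[
D_u(X\circ u)=\pm\tfrac12(\mathcal L_XJ)(u)\circ du\circ j.
\]
Step 1 and Green's formula give $\Im\int_{\partial D}\langle\xi,X\circ u\rangle=0$. The punctures contribute nothing because $N$ is large.

Now shrink the support of $X$ to $B$. Then let $G(\tau)/\tau^N$ converge uniformly on $Q(B\cap\iota(L))$ to $\psi(\tau)/\tau^N$, where $\psi$ is continuous with compact support in a small interval $(0,\epsilon)$. We obtain
\[
\int\psi(Q(u))\,\eta=0,\qquad \eta=\lambda(u)\langle\xi,e\rangle,
\]
where the integral is over the part of $\partial D$ mapped to $\R^n\cap B$. Thus the push-forward of the real form $\eta$ under $\tau=Q(u)$ vanishes on $(0,\epsilon)$.

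\emph{Step 3.} The outgoing corners have action less than $\cA(\alpha)$, so none of them lies in $B$. By analyticity, $\ell$ passes through $p$ at finitely many smooth boundary points. For small $\epsilon$, only neighbourhoods of these points and of the incoming corner contribute.

Near one of the smooth points, $Q(u)=|u|^2=y^{2k}$ in a real analytic coordinate $y$. The terms $y^l\,dy$ of $\eta$ with $l$ odd cancel between $y>0$ and $y<0$. So the push-forward is a convergent series in the forms $\tau^{(l+1)/2k}\,d\tau/\tau$ with $l$ even.

Near the incoming corner, $Q(u)=\zeta^m$ with $m$ odd, for a suitable coordinate $\zeta$. By reflection, $\xi$ is $\zeta^{1/2}$ times a meromorphic form. Hence $\eta=\sum\eta_l\zeta^l\,d\zeta/\zeta$ is meromorphic. Only the side $\zeta>0$ contributes, and its push-forward is $\frac1m\sum\eta_l\tau^{l/m}\,d\tau/\tau$.

A fraction with odd denominator never equals an odd integer divided by an even one. So these terms cannot cancel against the others, and all $\eta_l$ vanish. As $\lambda$ and $e$ are arbitrary and $u$ is nonconstant, $\xi$ vanishes near the corner, and hence everywhere.
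\end{proof}

\begin{prop}\label{generic}
For $J$ in a Baire subset of $\cJ$ the following hold.
\begin{enumerate}
\item All discs, and all generalized trajectories other than ghosts, are regular. This includes transversality of the strata with $T=0$.
\item Let $\alpha\in R^+$. Take a nonempty collection $\{u_j\}$ containing at most one of each of the following: a $J_0$-disc with incoming corner $\alpha$, a $J_1$-disc with incoming corner $\alpha$, a strip with right end $\alpha$, and a strip with left end $\bar\alpha$. Let $w_j$ be their leading coefficients at these points. If $\sum(d_j+1)\le n-1$, then $v_\alpha$ and the $w_j$ are linearly independent.
\end{enumerate}
\end{prop}

\begin{proof}
Apply the Sard--Smale theorem to Lemma~\ref{universal}. This proves (1) whenever a nonconstant strip is present. If all strips are triangles, (1) follows from their regularity and Definition~\ref{matched}(2). For $n=1$, note that a flow line between two distinct points is cut out transversely by varying $T$.

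The strips in (2) are nonconstant by the list of constant strips, and their left ends differ. Suppose there are $m$ curves, and let $(c_j)$ range over $S^{m-1}$. The map $\sum c_jw_j$ to $\R^n/\R v_\alpha$ is a submersion on the universal space. Automorphisms act on its zero set, after rescaling the $c_j$. For generic $J$ the quotient is a manifold of dimension
\[
\sum d_j+(m-1)-(n-1)<0,
\]
so it is empty.
\end{proof}

Fix such a $J$ from now on. Facts (C) and (G) show, as in \cite{EES}, that the differentials of $A_0$ and $A_1$ are defined and square to zero.

\begin{rmk}
Suppose that all $J_*$-discs are regular and that $J$ is close to the constant path $J_*$. By (C) and the implicit function theorem, $A_0$ and $A_1$ then both coincide with the algebra of $J_*$. So one may use the same augmentation on both sides.
\end{rmk}

\section{Floer cohomology via pearly trajectories}\label{pearl}

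For a generator $y\in\Crit f\sqcup R$, define $\partial y$ to be the sum of the weights of the rigid pearly trajectories that start at $y$. Extend $\partial$ to $P(\iota)$ by the Leibniz rule. We prove that this makes sense by comparison with a perturbed count.

\subsection*{Perturbing at one action level}
Let $a_0$ be the least action in $R^+$, or $a_0=1$ if $R^+$ is empty. Let $c\in(a_0/3,2a_0/3)$. Call a strip \emph{crossing} if its left end is in $R^+$ and its right end is not. A chain of trajectories contains at most one crossing strip, and every ghost contains one.

Fix a smooth function $\chi$ with integral one that is positive on $(-1,1)$ and zero elsewhere. Put
\[
\bar\fa(u)=\int\chi(s)\,\fa_u(s)\,ds .
\]
Let $K$ be a function on $Z\times M$ with compact support in $(-1,1)\times(0,1)\times M$. A \emph{$K$-trajectory} is defined like a pearly trajectory, with one change. Its crossing strip, if there is one, is replaced by a solution of
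\begin{equation}\label{window}
\partial_su+J_t(u)\bigl(\partial_tu-X_K(u)\bigr)=0,\qquad \bar\fa(u)=c,
\end{equation}
which is not taken modulo translation. The virtual dimension is unchanged. Quadrilaterals are excluded when $K=0$.

We record three properties of this definition.

First, for $K=0$ we recover the pearly trajectories. Indeed, for a crossing strip the function $r\mapsto\bar\fa(u(\cdot+r))$ decreases from $\cA(\gamma_-)>c$ to $\cA(\gamma_+)<c$. Its derivative vanishes only if $\fa_u$ is constant on $(r-1,r+1)$. In that case $u$ is constant, and the value is $\cA(\alpha)$, $0$ or $-\cA(\alpha)$, none of which is $c$. So exactly one translate satisfies $\bar\fa=c$, and it does so transversely.

Second, by \eqref{profile} the function $\bar\fa$ is smooth on each moduli space. It is continuous under the convergence in (C), because the area of a bubble tree plus the actions of its outgoing corners is the action of its node.

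Third, for solutions of \eqref{window} the function $\fa_u$ is nonincreasing up to an error $O(\|K\|_{C^1})$. So for small $K$ every solution of \eqref{window} is crossing. In a limit of $K$-trajectories, the component that carries the perturbation is therefore the crossing one. Thus limits are chains of generalized $K$-trajectories with discs attached, and \eqref{add} holds for them.

We now choose the perturbations. Let $\beta\ge0$ be a nonzero smooth function with compact support in $(-1,1)\times(0,1)$. Let $k$ be a function on $M$ whose Hamiltonian vector field on the ball of each $\alpha\in R^+$ is the constant $-iv_\alpha$. Choose $\delta_\nu>0$ tending to zero, and generic $K_\nu$ with
\begin{equation}\label{Knu}
K_\nu/\delta_\nu\longrightarrow\beta k\quad\text{in }C^\infty .
\end{equation}
Variations of $K$ produce arbitrary inhomogeneous terms on an open subset of $Z$, even along a constant map. So for generic $K_\nu$ all spaces of generalized $K_\nu$-trajectories are regular when the constraint $\bar\fa=c$ is omitted. By Sard's theorem, for $c$ outside a null set the constraint is also transverse on all these spaces, for all $\nu$. Section~\ref{ham} will exclude one more null set of values of $c$.

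\begin{lemma}\label{perturbed}
For large $\nu$, the count of rigid $K_\nu$-trajectories defines a differential $\partial_\nu$ on $P(\iota)$ with $\partial_\nu^2=0$.
\end{lemma}

\begin{proof}
All pieces of a limit are regular, so they have $d_j\ge0$, and $d_j\ge1$ if $T=0$. By \eqref{add}, the spaces with $d=0$ are compact. A space with $d=1$ has the following possible limits:
\begin{enumerate}
\item a chain of two rigid trajectories;
\item a rigid trajectory with one rigid disc attached;
\item a single piece with $T=0$.
\end{enumerate}

By (G), each such configuration accounts for one end modulo two. When the constraint is present, apply (G) without it. This gives a neighbourhood $S\times[0,1)$ with $\dim S=1$, on which $\bar\fa$ is continuous. The value $c$ is regular both on $S$ and in the interior. Hence the level set meets a generic short arc around the limit point an odd number of times.

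Each configuration (3) occurs twice, as the boundary of type (e) and as a breaking of type (d), so these cancel. The configurations (2) give the terms of $\partial_\nu^2$ in which a coefficient is differentiated. By the action inequalities, the only chains of two trajectories have types
\[
\mathrm{aa};\qquad \mathrm{ab},\ \mathrm{bd};\qquad \mathrm{ca},\ \mathrm{dc};\qquad \mathrm{dd};\qquad \mathrm{cb},\ \mathrm{de},\ \mathrm{ed}.
\]
These five groups are the breakings of types (a)--(e), respectively. They give the remaining terms of $\partial_\nu^2$.
\end{proof}

\subsection*{Ghosts}
\begin{prop}\label{noghost}
Let $K_\nu$ be as in \eqref{Knu}, or let $K_\nu=0$ and $\delta_\nu=0$ for all $\nu$. Then no limit of a sequence of rigid $K_\nu$-trajectories contains a ghost.
\end{prop}

\begin{proof}
Suppose that a limit contains a ghost at $\alpha=(p,q)$. We work in the ball $B$ of $\alpha$, write $v=v_\alpha$, and pass to subsequences freely.

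\emph{Step 1: the neighbours.} The ghost has two ends and two corners. At each of these four points there may be another component of the limit, which we call a \emph{neighbour}. The neighbours form a possibly empty collection $\{u_j\}$ as in Proposition~\ref{generic}(2). All pieces other than the ghost are regular, and the ghost has $d=1-n$. So \eqref{add} gives
\begin{equation}\label{few}
\sum_{\text{neighbours}}(d_j+1)\le n-1 .
\end{equation}
Consequently $v$ and the leading coefficients $w_j$ of the neighbours are linearly independent.

\emph{Step 2: a test function.} The $\nu$-th trajectory has type (d) or (e). In the first case put $T_\nu=0$. In the second case $T_\nu>0$ and $T_\nu\to0$. Let $s_0$ and $s_1+i$ be the points of its domain that correspond to the bottom and top corners of the ghost. Each is either a corner of the trajectory, or the centre of the rescaling that produces a neighbouring disc. They depend on $\nu$.

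For type (d), define $\phi=\phi_\nu$ by
\begin{equation}\label{phi}
\phi(z)^2=\frac{-\cosh\frac\pi2(s_1-s_0)}{2\sinh\frac\pi2(z-s_0)\,\cosh\frac\pi2(z-s_1)} .
\end{equation}
The denominator equals $\sinh\pi\bigl(z-\frac{s_0+s_1}2\bigr)+\sinh\frac\pi2(s_1-s_0)$, which has positive imaginary part for $0<t<1$. So $\phi^2$ takes values in the upper half-plane there. We choose the root $\phi$ in the open first quadrant.

For type (e), the two triangles of the ghost meet at $p$ or at $q$. On the domains of $u_-$ and $u_+$ we use the first-quadrant roots $\phi_-$ and $\phi_+$ of
\[
\begin{aligned}
\text{at }p:&\qquad \phi_-^2=\frac{1}{1+e^{-\pi(z-s_1)}},&\qquad \phi_+^2&=\frac{1}{1-e^{\pi(z-s_0)}},\\
\text{at }q:&\qquad \phi_-^2=\frac{-1}{1-e^{-\pi(z-s_0)}},&\qquad \phi_+^2&=\frac{-1}{1+e^{\pi(z-s_1)}} .
\end{aligned}
\]
These are the limits of \eqref{phi} as one of $s_0,s_1$ goes to infinity. At the smooth ends, $\phi_\pm$ both tend to $\phi_\infty=1$ in the first case and to $\phi_\infty=i$ in the second. By Definition~\ref{matched}(1), in both cases we have for large $\nu$
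\begin{equation}\label{flow}
\phi_\infty\cdot(\ev_-u_+-\ev_+u_-)=T_\nu v .
\end{equation}

In all cases, $\phi$ is real on the boundary arcs that the ghost lifts to $\R^n$, and imaginary on those that it lifts to $i\R^n$. It has singularities of order $-1/2$ at $s_0$ and $s_1+i$, and it decays like $e^{-\pi|s|/2}$ at the two outer ends.

\emph{Step 3: the fluxes.} For each neighbour, let $\zeta$ be its coordinate at the node, and cut the $\nu$-th domain along the arc corresponding to $|\zeta|=\varrho$. Let $\Omega_\nu$ be the part on the side of the ghost. Fix $\varrho$ small. For large $\nu$, the $\nu$-th map $u$ sends $\Omega_\nu$ into $B$, with the same boundary conditions as the ghost. So the $\C^n$-valued form $u\phi\,dz$ is real along $\Omega_\nu\cap\partial Z$.

For a disc neighbour, $z-s_0=-r_\nu/\zeta$ or $z-s_1-i=r_\nu/\zeta$, with $r_\nu\to0$. For a strip neighbour, $\zeta=-e^{-\pi(z-b_\nu)}$ on the left and $\zeta=e^{\pi(z-b_\nu)}$ on the right. Here $b_\nu$ moves infinitely far to the left, respectively right, of both corners. Substituting in the formulas for $\phi$ gives, on the cutting arc,
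\[
\phi\,dz=\epsilon_{j,\nu}\bigl(\theta^{-1}\zeta^{-3/2}+o(1)\bigr)\,d\zeta,\qquad \epsilon_{j,\nu}\in\R\setminus\{0\}.
\]
This is uniform in $s_1-s_0$. The factor $\epsilon_{j,\nu}$ is real because of the boundary values of $\phi$. On this arc $u$ converges uniformly to $u_j$. By \eqref{w}, after absorbing $\pm\pi$ into $\epsilon_{j,\nu}$, the arc contributes
\[
\epsilon_{j,\nu}\bigl(w_j+o(1)\bigr)
\]
to $\Im\int_{\partial\Omega_\nu}u\phi\,dz$. An outer end or a corner without a neighbour contributes zero, since $u$ is bounded. For type (e), the two smooth ends contribute $\Re\bigl(\phi_\infty(\ev_+u_--\ev_-u_+)\bigr)$, which is $-T_\nu v$ by \eqref{flow}.

\emph{Step 4: the relation.} On $\Omega_\nu$ we have $\partial_su+i\partial_tu=E_\nu$. Here $E_\nu=iX_{K_\nu}(u)=\delta_\nu(\beta v+o(1))$ on the crossing strip, and $E_\nu$ vanishes outside the support of $K_\nu$. Therefore
\[
\Im d(u\phi\,dz)=\Re(E_\nu\phi)\,ds\wedge dt .
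\]
The crossing strip of the ghost satisfies $\bar\fa=c$, with $0<c<\cA(\alpha)$. So its leftmost corner lies over $(-1,1)$. Hence, on the support of $K_\nu$, the functions $\phi_\nu$ converge to one of the functions of Step 2, and
\[
\int\beta\Re\phi_\nu\,ds\,dt\longrightarrow\kappa>0 .
\]
Stokes' theorem now gives
\begin{equation}\label{relation}
\sum_j\epsilon_{j,\nu}\bigl(w_j+o(1)\bigr)=\delta_\nu\bigl(\kappa v+o(1)\bigr)+T_\nu v .
\end{equation}

Put $m_\nu=\sum|\epsilon_{j,\nu}|+\delta_\nu+T_\nu$. If $m_\nu=0$, then the trajectory is a single unperturbed strip contained in $B$. It is then a quadrilateral, which was excluded. So we may divide \eqref{relation} by $m_\nu$ and pass to the limit. The result is
\[
\sum_jc_jw_j=(\kappa c'+c'')\,v,\qquad c',c''\ge0,\qquad \sum_j|c_j|+c'+c''=1 .
\]
Step 1 forces all $c_j$ to vanish and $\kappa c'+c''=0$. This is impossible.
\end{proof}

The matching condition enters only through \eqref{flow}. It makes the two terms on the right of \eqref{relation} point in the same direction, at both $p$ and $q$.

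\begin{prop}\label{equal}
There are finitely many rigid pearly trajectories, and $\partial=\partial_\nu$ for large $\nu$. In particular, Theorem~\ref{main}(1) holds.
\end{prop}

\begin{proof}
Take a sequence as in Proposition~\ref{noghost}. Its limit contains no ghost, so all its pieces are regular. By \eqref{add}, the limit is a single rigid pearly trajectory.

For $K_\nu=0$, this shows that the discrete set of rigid pearly trajectories is compact, and hence finite. Each of them is a regular solution of the problem \eqref{window} with $K=0$. By the implicit function theorem, it has exactly one nearby $K_\nu$-trajectory for large $\nu$. The first paragraph, applied to the sequence \eqref{Knu}, shows that there are no other rigid $K_\nu$-trajectories for large $\nu$. Lemma~\ref{perturbed} completes the proof.
\end{proof}

\begin{rmk}
Suppose that $\iota$ is graded and that the trajectories have no corners. Then both corners of a ghost at $\alpha$ carry a tree of discs, and each tree contributes $\ind\alpha-1$ to \eqref{add}. So a ghost can occur in a limit of rigid trajectories only if $2\ind\alpha\le n+1$. This is the range that strong positivity excludes.
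\end{rmk}

\begin{proof}[Proof of Corollary~\ref{corrank}]
In $\Z_2\otimes_{A_0}P(\iota)\otimes_{A_1}\Z_2$, the spans of $R^-$ and of $R^-\sqcup\Crit f$ are subcomplexes. Their quotient is the Morse complex. The two long exact sequences give
\[
\rank H_*(L;\Z_2)\le\rank HF^*+|R^+\sqcup R^0|+|R^-| . \qedhere
\]
\end{proof}

\section{Floer cohomology via Hamiltonian perturbation}\label{ham}

A \emph{Floer datum} is a pair $(H,J')$, depending on $t\in[0,1]$, that equals $(0,J_t)$ for $t$ near $0$ and $1$. We require the chords of $H$ from $\iota(L)$ to itself to be nondegenerate and to have no endpoint at a double point. Let $F_H(\iota)$ be the free $(A_0,A_1)$-bimodule on these chords. Its differential $\partial_H$ counts rigid solutions of Floer's equation with outgoing corners in $R^+$, weighted as before.

An $s$-independent solution cannot have corners. All other solutions are regular for generic $J'$ \cite{FHS,AB1}, and we then call the datum \emph{regular}. So (C) and (G) give $\partial_H^2=0$. They also give the usual continuation maps and homotopies, since the data near $\partial Z$, and hence the discs, stay fixed. Thus the homotopy type of $F_H(\iota)$ is independent of the regular datum. This is the construction of \cite{AB1} and \cite[Section 4]{CDGG}, with the words of corners retained. It is therefore enough to prove Theorem~\ref{main}(2) for one datum.

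\subsection*{The chain map}
Choose regular Floer data $(H_\nu,J'_\nu)$ converging to $(0,J)$ in $C^\infty$. Choose $s$-dependent data, also converging to $(0,J)$, that equal $(0,J)$ for $s\le2$ and $(H_\nu,J'_\nu)$ for $s\ge3$. They are required to equal $(0,J_t)$ near $\partial Z$. We call solutions of the resulting equation, with outgoing corners in $R^+$, \emph{continuation strips}.

For $r\le0$, an \emph{$r$-continuation strip} solves the same equation with $K_\nu(s-r,t,\cdot)$ added to the Hamiltonian. For such a strip put $\bar\fa_r(u)=\int\chi(s-r)\fa_u(s)\,ds$.

Define a bimodule map $\Phi:P(\iota)\to F_{H_\nu}(\iota)$ by the weighted count of the following rigid objects, each ending at a chord.
\begin{itemize}
\item[(I)] From $x\in\Crit f$: continuation strips from $\emptyset$ with $\ev_-\in W^u(x)$.
\item[(II)] From $\gamma\in R^0\sqcup R^-$: continuation strips from $\gamma$.
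\item[(III)] From $\gamma\in R^+$: $0$-continuation strips from $\gamma$ with $\bar\fa_0>c$.
\item[(IV)] From $\gamma\in R^+$: pairs consisting of $r<0$ and an $r$-continuation strip from $\gamma$ with $\bar\fa_r=c$.
\item[(V)] From $\gamma\in R^+$: triples $(u_-,T,u_+)$, where $u_-$ solves \eqref{window} from $\gamma$ to $\emptyset$, $u_+$ is a continuation strip from $\emptyset$, $T>0$, and $\varphi^T(\ev_+u_-)=\ev_-u_+$.
\end{itemize}
A generic choice of the Hamiltonian over $2<s<3$ makes all these spaces regular when the conditions involving $c$ are omitted. This includes the strata $r=0$ and $T=0$. None of these choices depends on $c$. We now fix $c$ to be a regular value on all these spaces, and on those of Section~\ref{pearl}, for every $\nu$.

\begin{prop}
For large $\nu$, the map $\Phi$ is defined and $\partial_{H_\nu}\Phi=\Phi\partial$.
\end{prop}

\begin{proof}
By Proposition~\ref{equal} we may replace $\partial$ by $\partial_\nu$. In cases (III)--(V), the action to the left of the support of the translated $K_\nu$ is at least $c-o(1)$. In cases (IV) and (V), the action between this support and the continuation region is at most $c+o(1)$. In cases (I) and (II), the action is never positive before the continuation region. So no unperturbed crossing strip, and hence no ghost, can split off. All strata are regular, and the rigid spaces are finite.

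We list the ends of the one-dimensional spaces, counted as in Lemma~\ref{perturbed}. Breaking at a chord gives $\partial_{H_\nu}$ applied to the chords in $\Phi(y)$. Bubbling of a disc gives the terms in which their coefficients are differentiated. The other ends are as follows.
\begin{itemize}
\item In (I), a trajectory of type (a) or (b) splits off. In (II), one of type (d) splits off.
\item In (III)--(V), a trajectory of type (d) ending in $R^+$ splits off on the left.
\item The configurations with $r=0$ and $\bar\fa_0=c$ bound both (III) and (IV), so they cancel.
\item In (IV), $r\to-\infty$ and a solution of \eqref{window} splits off. If it ends in $R^0\sqcup R^-$, we get type (d) followed by (II). If it ends at $\emptyset$, we get the boundary $T=0$ of (V), and these two cancel.
\item In (V), $T\to\infty$ gives type (c) followed by (I). A strip splitting off on the left of $u_+$ gives type (e) followed by (II).
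\end{itemize}
The surviving configurations in this list are exactly the terms of $\Phi\partial_\nu y$.
\end{proof}

\subsection*{The equivalence}
\begin{proof}[Proof of Theorem~\ref{main}(2)]
The fibre product $L\times_ML$ is the disjoint union of the diagonal and $R$. For large $\nu$, the lifted endpoints of each chord of $H_\nu$ lie near one component of it. There is exactly one chord $y_\gamma$ near each $\gamma\in R$. Give $\gamma$ and $y_\gamma$ the \emph{level} $\cA(\gamma)$. Give the critical points and the chords near the diagonal the level zero.

The energy $\int|\partial_su|^2$ of a Floer or continuation strip equals the drop in level, minus the actions of its corners, plus $o(1)$. There are only finitely many levels. So for large $\nu$, both differentials and $\Phi$ respect the filtration by level. A strip that preserves the level has no corners and has energy $o(1)$. Configurations (IV) and (V) lower the level strictly. The level-preserving part of $\partial$ on generators is the Morse differential.

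For level-preserving Floer and continuation strips, $\sup|du|\to0$ as $\nu\to\infty$. Otherwise translation, and rescaling if necessary, would produce a nonconstant holomorphic curve of zero energy. Thus all paths $u(s,\cdot)$ are short, and $(\ell(s,0),\ell(s,1))$ stays near $L\times_ML$. By connectedness it stays near a single component. There are two cases.

Suppose that the component is $\gamma\in R$. Then $u$ is close to the constant strip at $\gamma$. The operator $\partial_s+i\partial_t$, with the transverse boundary conditions $\R^n$ and $i\R^n$, is invertible on spaces of bounded H\"older functions. So there is exactly one small solution, and it is regular of index zero. For Floer's equation it is the chord $y_\gamma$ itself. For the continuation equation it is a rigid strip from $\gamma$ to $y_\gamma$. If $\gamma\in R^+$, this strip belongs to (III), since $\bar\fa_0=\cA(\gamma)+o(1)>c$. Hence the level-preserving part of $\Phi$ sends $\gamma$ to $y_\gamma$, and that of $\partial_{H_\nu}$ vanishes on $y_\gamma$.

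Suppose that the component is the diagonal. Extend $\iota$ to a symplectic immersion of a neighbourhood of the zero section of $T^*L$. Since the paths $u(s,\cdot)$ are short, $u$ lifts to this neighbourhood, with boundary on the zero section. Pull back the data, cut off the Hamiltonians, and extend the almost complex structures to be convex at infinity. All Floer and continuation strips for the zero section have energy $o(1)$. By the same argument they stay in the neighbourhood, and so they project to $M$. Hence this part of $\Phi$ is the classical PSS map from the Morse complex of $f$ to the Floer complex of the zero section of $T^*L$. That map is a quasi-isomorphism \cite{KM}; see \cite{Fr,Sch} for its formulation as a Morse--Bott continuation map.

It follows that the cone of $\Phi$ has a finite filtration by free sub-bimodules, with quotients $A_0\otimes C\otimes A_1$. Each $C$ is an acyclic complex of vector spaces, so each quotient is contractible. An extension of contractible differential bimodules that splits as an extension of bimodules is contractible. So the cone is contractible, and $\Phi$ is a homotopy equivalence. In the graded case $\Phi$ has degree zero by the index formulas.
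\end{proof}

\begin{proof}[Proof of Corollary~\ref{coraug}]
A homotopy equivalence of bimodules survives tensoring with the augmentations and dualizing. The group $HF^*_H$ does not involve $(f,g)$ or the $J_t$ with $0<t<1$, since one may continue between any two regular Floer data with the same $J_0$ and $J_1$. It vanishes when $H$ has no chords.

In the graded case, a disc with incoming corner $\alpha$ and no outgoing corner has $d=\ind\alpha-2$. If no $\alpha\in R^+$ has index $2$, the differentials of the $A_k$ have no constant terms. So setting $\varepsilon_k=0$ on $R^+$ defines augmentations. With this choice only strips without corners are counted, and under weak positivity the Hamiltonian complex is that of \cite{AB1}. Under strong positivity, a trajectory of type (e) has
\[
\ind\gamma_--\ind\gamma_+\ge\tfrac{n+2}2-\bigl(n-\tfrac{n+2}2\bigr)=2 .
\]
So none without corners is rigid, and the differential is that of \cite{AB2}.
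\end{proof}

\section{An example}\label{example}

We show that Theorem~\ref{main} fails if type (e) is omitted, and also if the matching condition is dropped.

Let $\iota:S^1\to\C$ be a figure eight whose two lobes have the same area $a$. Let $M$ be a large disc from which a small disc inside each lobe has been removed. Put
\[
\sigma=\tfrac12(x\,dy-y\,dx)-b\,(d\vartheta_1+d\vartheta_2),\qquad 0<2\pi b<a,
\]
where $\vartheta_1,\vartheta_2$ are the angular coordinates about the holes. If the holes are small enough, $M$ is a Liouville domain. The curve traverses its lobes in opposite senses, so $\iota$ is exact.

The set $R^+$ has one element $\alpha=(p,q)$. Here a lobe, traversed counterclockwise, starts at $p$ and ends at $q$. In the Darboux chart we may take this lobe to leave the origin in the direction $1$ and to return in the direction $-i$. So the matching condition says, up to scale, that $-\nabla f$ induces the same orientation of $S^1$ at $p$ and at $q$. Let $f$ have one maximum $x_1$ and one minimum $x_0$. Then $(f,g)$ can be matched exactly when $p$ and $q$ lie on the same flow line.

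All three components of $M\setminus\iota(S^1)$ meet $\partial M$. A disc or strip therefore has degree zero over each of them, so it has zero area and is constant. Hence $A_k=\Z_2[\alpha]$ with zero differential, and $\varepsilon_k(\alpha)=1$ defines augmentations.

Only flow lines and triangles contribute to $\partial$. Let $N$ be $1$ if $p$ and $q$ lie on the same flow line, and $0$ otherwise. After applying the augmentations we find
\[
\partial\alpha=2x_0+N\bar\alpha=N\bar\alpha,\qquad \partial x_1=2x_0+2\bar\alpha=0,\qquad \partial x_0=\partial\bar\alpha=0 .
\]
The term $N\bar\alpha$ is the count of type (e).

For matched data $N=1$, so by Corollary~\ref{coraug} the group $HF^*_H(\iota;\varepsilon_0,\varepsilon_1)$ has rank $2$. This is the rank of the Floer cohomology of the embedded circle obtained by smoothing the crossing so as to merge the lobes. If type (e) is omitted, the count gives rank $4$. It also gives rank $4$ if all five types are counted but $p$ and $q$ lie on different flow lines.

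\end{document}
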